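\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Sharp thresholds and optimal protection zones]
{Sharp thresholds and optimal protection zones for a reaction-diffusion model with strong Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a population on the line that grows according to a monostable law in a protection zone and a bistable law elsewhere. Du, Peng and Sun classified its long-time behavior for symmetric data and symmetric zones made of one or two intervals, away from two critical lengths. We extend the classification to all bounded measurable zones and all compactly supported data. For $C^1$ reactions we also treat the critical lengths, and we give a necessary and sufficient condition for the threshold between vanishing and spreading to be sharp. Sharpness can fail, but it always holds for a connected zone with logistic and cubic reactions. Finally we examine the conjecture that a connected zone is optimal among zones of the same total length. This is true for survival and false for spreading, where two intervals can do better by an arbitrarily large factor. For logistic and cubic reactions we determine exactly when the connected zone is optimal for spreading.
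\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and earlier work}
A species subject to a strong Allee effect declines whenever its density is low. One remedy is to set aside a region in which small populations can grow. We call any bounded measurable set $A\subset\R$ with $|A|>0$ a \emph{protection zone}, and consider
\begin{equation}\label{p}
\left\{\begin{array}{ll}
u_t=u_{xx}+N(x,u), & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{array}\right.
\end{equation}
where $N(x,u)=f(u)$ for $x\in A$ and $N(x,u)=g(u)$ for $x\notin A$. The initial datum belongs to
\[
X=\{\phi\in L^\infty(\R):\ \phi\ge0,\ \phi\not\equiv0,\ \phi\text{ has compact support}\}.
\]
Solutions are bounded and locally of class $W^{1,2}_p$ for $t>0$ and all $p<\infty$. In particular $u$ and $u_x$ are continuous across $\partial A$.

Our standing hypotheses are those of \cite{DPS}. The function $f$ is monostable:
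\[
f(0)=f(1)=0,\quad f'(0)>0>f'(1),\quad (1-u)f(u)>0\ \text{ for }0<u\ne1.
\]
The function $g$ is bistable: for some $\theta\in(0,1)$,
\[
\begin{gathered}
g(0)=g(\theta)=g(1)=0,\qquad g'(0)<0,\qquad g'(1)<0,\qquad \textstyle\int_0^1g>0,\\
g<0\ \text{ on }(0,\theta)\cup(1,\infty),\qquad g>0\ \text{ on }(\theta,1).
\end{gathered}
\]
Both functions are globally Lipschitz, and $h:=f-g>0$ on $(0,1)$. We write $F,G,H$ for the primitives of $f,g,h$ that vanish at $0$, and $\theta^*\in(\theta,1)$ for the zero of $G$.

A \emph{ground state} is a positive stationary solution $U$ of \eqref{p} with $U(\pm\infty)=0$. We speak of
\begin{itemize}
\item \emph{vanishing} if $u(t,\cdot)\to0$ uniformly on $\R$;
\item \emph{spreading} if $u(t,\cdot)\to1$ locally uniformly on $\R$;
\item \emph{transition} if $u(t,\cdot)$ converges uniformly on $\R$ to a ground state.
\end{itemize}

Without a protection zone, an increasing family of data $\phi_\sigma$ passes from vanishing to spreading at a single value of $\sigma$; see Zlato\v{s} \cite{Z}, Du and Matano \cite{DM} and Pol\'a\v{c}ik \cite{P}. Problem \eqref{p} was introduced by Du, Peng and Sun \cite{DPS}, for even data and for the zones
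\[
[-L,L]\qquad\text{and}\qquad A(d,L)=\{x:\ d\le|x|\le d+L\}.
\]
For $A=[-L,L]$ they set
\[
L_*=\frac1{\sqrt{f'(0)}}\arctan\sqrt{-\frac{g'(0)}{f'(0)}},\qquad
L^*=\sup\{L:\text{ a ground state exists}\}.
\]
Their Theorem 1.1 distinguishes three cases. If $L<L_*$, there is vanishing for $\sigma<\sigma_*$, transition for $\sigma_*\le\sigma\le\sigma^*$ and spreading for $\sigma>\sigma^*$. If $L_*<L<L^*$, only the last two outcomes occur. If $L>L^*$, every solution spreads. For $A(d,L)$ they obtained the same picture with critical values $\tilde L_*\le\tilde L^*$, and showed that $L_*<\tilde L_*$. They left open the following questions \cite[Remark 1.2 and Section 5]{DPS}.
\begin{itemize}
\item[(Q1)] What happens at $L=L_*$ and at $L=L^*$? Can $L_*=L^*$?
\item[(Q2)] Is the threshold sharp, that is, does $\sigma_*=\sigma^*$ hold?
\item[(Q3)] Is a connected zone optimal among all zones of the same total length, also for non-symmetric data? They conjectured that it is.
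\end{itemize}

Later work has treated free boundaries \cite{SL}, a half-line with a Robin condition \cite{Sun}, and bounded habitats \cite{JPW}, where zones are compared through a principal eigenvalue. Two-patch and periodic habitats of KPP--bistable type are studied in \cite{HLZ,GHZZ}. Fragmentation of the initial datum, rather than of the habitat, is the subject of \cite{GRH,ADHR}. We know of no earlier answer to (Q1)--(Q3) beyond such eigenvalue comparisons.

\subsection{Statement of the main results}
Throughout, $(\phi_\sigma)_{\sigma>0}\subset X$ is a family such that
\begin{itemize}
\item[$(\Phi_1)$] $\sigma\mapsto\phi_\sigma$ is continuous in $L^1(\R)$, and $\|\phi_\sigma\|_{L^1}\to0$ as $\sigma\to0$;
\item[$(\Phi_2)$] $\phi_{\sigma_1}\le,\not\equiv\phi_{\sigma_2}$ for $\sigma_1<\sigma_2$;
\item[$(\Phi_3)$] the solution $u_\sigma$ with datum $\phi_\sigma$ spreads for some $\sigma$.
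\end{itemize}
The last condition only says that $\sigma^*<\infty$. It holds for $\phi_\sigma=\sigma\phi$ with any $\phi\in X$. No symmetry is assumed. Some statements require in addition
\[
\mathbf{(H_1)}\qquad f,g\in C^1([0,1]).
\]
Let $\lambda_1(A)$ be the bottom of the spectrum of $-\partial_x^2-N_u(x,0)$ in $L^2(\R)$. By \cite[Lemma 3.1]{DPS}, $\lambda_1([-L,L])$ has the sign of $L_*-L$.

\begin{thm}\label{t1}
Let $A$ be any protection zone.
\begin{itemize}
\item[(I)] For every $u_0\in X$, vanishing, transition or spreading happens.
\item[(II)] If $\lambda_1(A)=0$, assume $(\mathrm H_1)$. There are $0\le\sigma_*\le\sigma^*<\infty$ such that $u_\sigma$ vanishes for $\sigma<\sigma_*$, spreads for $\sigma>\sigma^*$, and is a transition solution for all other $\sigma>0$. We have $\sigma_*>0$ if $\lambda_1(A)>0$, and $\sigma_*=0$ if $\lambda_1(A)<0$. Moreover, $\sigma^*=0$ if and only if there is no ground state.
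\item[(III)] Assume $(\mathrm H_1)$. If $\sigma_*>0$, then $\sigma_*=\sigma^*$ if and only if $u_{\sigma_*}$ and $u_{\sigma^*}$ have the same limit. If $\lambda_1(A)>0$, then $\sigma_*=\sigma^*$ for every family if and only if there is no pair of ground states with $U_1<U_2$.
\end{itemize}
\end{thm}

For a connected zone the dynamics can be read from one function. Given $\beta\in(0,\theta^*)$, let $a=a(\beta)\in(0,\beta)$ be the solution of $H(a)=F(\beta)$, and put
\[
T(\beta)=\int_a^\beta\frac{ds}{\sqrt{2(F(\beta)-F(s))}},\qquad Z_L=\{\beta\in(0,\theta^*):\ T(\beta)=L\}.
\]
We shall see in Lemma \ref{lT} that $T(0+)=L_*$ and $\sup T=L^*$. The ground states for $[-L,L]$ are even functions $U_\beta$ with $U_\beta(0)=\beta$, one for each $\beta\in Z_L$.

\begin{thm}\label{t2}
Assume $(\mathrm H_1)$, and let $A=[-L,L]$ with any $L>0$.
\begin{itemize}
\item[(I)] Suppose that $T>L$ on some interval $(0,\beta_0)$, as is the case for $L<L_*$. Then $0<\sigma_*\le\sigma^*$, and
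\[
u_{\sigma_*}\to U_{\min Z_L},\qquad u_{\sigma^*}\to U_{\max Z_L}.
\]
The equality $\sigma_*=\sigma^*$ holds if and only if $Z_L$ is a single point.
\item[(II)] Suppose that there is no such interval and $Z_L\ne\emptyset$, as is the case for $L_*<L\le L^*$. Then $0=\sigma_*<\sigma^*$ and $u_{\sigma^*}\to U_{\max Z_L}$.
\item[(III)] If $Z_L=\emptyset$, then spreading happens for every $u_0\in X$.
\end{itemize}
There exist a smooth $g$, a logistic $f$ and $L<L_*$ such that $\sigma_*<\sigma^*$ for every family.
\end{thm}

The standard example is
\begin{equation}\label{lc}
f(u)=ru(1-u),\qquad g(u)=u(1-u)(u-\theta)\qquad\text{on }[0,1],
\end{equation}
with any admissible extension to $u>1$. The standing hypotheses amount to $0<\theta<1/2$ and $r\ge1-\theta$. Set $\kappa=r(1-2\theta)$.

\begin{thm}\label{t3}
Assume \eqref{lc} and let $A=[-L,L]$.
\begin{itemize}
\item[(I)] If $L<L_*$, there is exactly one ground state, and $0<\sigma_*=\sigma^*$.
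\item[(II)] If $\kappa\ge2\theta^2$, then $L_*=L^*$, and every solution spreads when $L\ge L_*$.
\item[(III)] If $\kappa<2\theta^2$, then $L_*<L^*$, and the following holds.
\begin{itemize}
\item[(i)] For $L=L_*$ the conclusion of {\rm(I)} remains true.
\item[(ii)] For $L_*<L<L^*$ there are exactly two ground states. The smaller is the limit of $u_\sigma$ for $0<\sigma<\sigma^*$, and the larger is the limit of $u_{\sigma^*}$.
\item[(iii)] For $L=L^*$ there is exactly one ground state. We have $\sigma^*>0$, and this ground state is the limit of $u_\sigma$ for $0<\sigma\le\sigma^*$.
\end{itemize}
\end{itemize}
\end{thm}

Question (Q3) has two readings. One may ask for the shortest zone that rules out vanishing, or for the shortest zone that \emph{forces spreading}, in the sense that spreading happens for every $u_0\in X$. For the second reading define
\[
\ell^*=\inf\{|A|/2:\ A\text{ forces spreading}\}.
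\]
The connected zone is optimal for spreading precisely when $\ell^*=L^*$.

\begin{thm}\label{t4}
The following assertions hold.
\begin{itemize}
\item[(I)] If $|A|<2L_*$, then $\sigma_*>0$. Hence $L_*\le\ell^*\le L^*$.
\item[(II)] If $\sup_{(0,\theta]}T<L^*$, there is $c>0$ such that $A(d,L^*-cd)$ forces spreading for all small $d>0$. In particular $\ell^*<L^*$.
\item[(III)] Under \eqref{lc}, $\ell^*=L^*$ if and only if $T'(\theta)\le0$. This condition holds when $\kappa\ge1/8$ and fails when $\kappa\le1/40$.
\item[(IV)] For every bistable $g$ and every $\varepsilon>0$ there is an admissible $f$, with $f(u)/u$ decreasing on $(0,1)$, such that some zone $A(d,L)$ with $L\le\varepsilon L^*$ forces spreading.
\end{itemize}
\end{thm}

\begin{remark}\rm
(i) Theorem \ref{t4}(I) confirms the first reading of the conjecture. It is a standard consequence of rearrangement, as in \cite{BHR}, and we claim no novelty for it. Parts (II)--(IV) concern the second reading. Parts (II) and (IV) show that $\tilde L^*<L^*$ can occur, although $L_*<\tilde L_*$ always holds.

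(ii) For $r=1$ in \eqref{lc}, we have $L_*=L^*$ exactly when $\theta\le(\sqrt3-1)/2$. The connected zone is optimal for spreading when $\theta\le7/16$, and two intervals do better when $\theta\ge39/80$.

(iii) In Theorem \ref{t2}, $(\mathrm H_1)$ is used only at $L=L_*$, for the identification of the limits, and for sharpness. Thus the classification of \cite[Theorem 1.1]{DPS} extends to non-symmetric data, and to $L=L^*>L_*$, with no added hypothesis.
\end{remark}

Section 2 contains preliminary facts and the convergence theorem. Theorem \ref{t1} is proved in Section 3, Theorems \ref{t2} and \ref{t3} in Section 4, and Theorem \ref{t4} in Section 5. Section 6 discusses the results.

\section{Preliminary results}

\subsection{Comparison and stationary solutions}
Extend $f$ and $g$ linearly to $u<0$, with slopes $f'(0)$ and $g'(0)$, and let $M$ be a common Lipschitz constant. The comparison principle gives
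\begin{equation}\label{gauss}
e^{-Mt}e^{t\partial_x^2}u_0\le u(t,\cdot)\le e^{Mt}e^{t\partial_x^2}u_0,
\qquad \limsup_{t\to\infty}\|u(t,\cdot)\|_\infty\le1 .
\end{equation}
Similarly $|u-\tilde u|\le e^{Mt}e^{t\partial_x^2}|u_0-\tilde u_0|$ for two solutions. Hence $u_\sigma(t,\cdot)$ depends continuously on $\sigma$ in $L^\infty(\R)$ for each $t>0$.

\begin{lem}\label{lspread}
For each $\alpha>\theta$ there is $l_\alpha>0$ with the following property. If $u\ge\alpha$ on an interval of length $l_\alpha$ at some time, then $u$ spreads.
\end{lem}

\begin{proof}
For $v_t=v_{xx}+g(v)$ with $0\le v\le1$, this is a classical result of Fife and McLeod \cite{FM}. If $g$ is only Lipschitz, apply it to a smooth bistable minorant of $g$ with positive integral and with middle zero below $\alpha$. Such a $v$ is a subsolution of \eqref{p}, because $h\ge0$ on $[0,1]$.
\end{proof}

Together with \eqref{gauss}, this shows that $\phi_\sigma=\sigma\phi$ satisfies $(\Phi_3)$. Put
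\[
\mu=\sqrt{-g'(0)},\qquad k(u)=\sqrt{-2G(u)}\quad(0\le u\le\theta^*).
\]
Then $k\in C^1([0,\theta^*))$, $kk'=-g$, $k'(0)=\mu$ and $k(u)\le\sqrt M\,u$. Along a stationary solution $U$,
\begin{equation}\label{Q}
Q:=\tfrac12U'^2+G(U)\quad\text{satisfies}\quad Q'=-\one_A\,h(U)U'.
\end{equation}

\begin{lem}\label{lgs}
Every ground state satisfies $U\le\theta^*$, and $|U'|=k(U)$ outside the convex hull of $A$. Consequently $U(x)\ge c\,e^{-\sqrt M|x|}$ for some $c>0$.
\end{lem}

\begin{proof}
Let $x_0$ be a point of global maximum. The sign of $N$ for $u>1$ and uniqueness for the ODE give $U(x_0)<1$. Suppose that $U(x_0)>\theta^*$. Since $U$ is strictly concave where $\theta<U<1$, it decreases on a maximal interval $(x_0,x_1)$ on which $U'<0$. Either $x_1=\infty$, or $U'(x_1)=0$ and $U(x_1)\le\theta$. In both cases $Q(x_1)\le0$. But \eqref{Q} gives $Q(x_1)\ge Q(x_0)=G(U(x_0))>0$, a contradiction. The other claims hold because $Q\equiv0$ outside the convex hull of $A$.
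\end{proof}

\subsection{Convergence for an arbitrary zone}
The next proof combines reflection, as in \cite{DM}, with energy estimates, as in \cite{MZ}. A possible continuum of limits is excluded by an inequality of \L ojasiewicz--Simon type (see \cite{HJ}), which we prove directly.

\begin{thm}\label{tconv}
If $u_0\in X$ and $u$ does not spread, then $u(t,\cdot)$ converges uniformly on $\R$ to $0$ or to a ground state.
\end{thm}

\begin{proof}
\emph{Step 1: there is $t_0\ge1$ such that $u\le1$ for $t\ge t_0$.} Otherwise $u(t_n,x_n)\ge1$ with $t_n\to\infty$. A subsequence of $u(t_n+\cdot,x_n+\cdot)$ converges locally uniformly to a function $\tilde u\le1$ with $\tilde u(0,0)=1$ and $|\tilde u_t-\tilde u_{xx}|\le M(1-\tilde u)$. By the strong maximum principle $\tilde u(0,\cdot)\equiv1$. Then $u$ spreads by Lemma \ref{lspread}.

\emph{Step 2: the tails are monotone.} Let $[-b,b]$ contain $A$ and the support of $u_0$. For $x_0\ge R_0:=\max\{2b+2,\,2Mt_0^2\}$ put
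\[
w(t,y)=u(t,x_0-y)-u(t,x_0+y),\qquad y\ge0 .
\]
If $y\ge b+1$, then
\[
(x_0+y-b)^2-(|x_0-y|+b)^2=4(\min\{x_0,y\}-b)\max\{x_0,y\}\ge4x_0 .
\]
So for $0<t\le t_0$ and $y\ge b+1$, \eqref{gauss} yields
\[
u(t,x_0-y)/u(t,x_0+y)\ge e^{-2Mt_0+x_0/t_0}\ge1 .
\]
For $0<y<b+1$, both points $x_0\pm y$ lie outside $[-b,b]$. There $w$ solves a linear equation with bounded coefficients, zero initial datum and nonnegative boundary values. Hence $w(t_0,\cdot)\ge0$ on $[0,\infty)$.

For $t\ge t_0$ we have $N(x_0-y,u)\ge g(u)$ by Step 1, and $x_0+y\notin A$. The maximum principle gives $w\ge0$ for $t\ge t_0$. Therefore $u_x\le0$ for $x\ge R_0$ and $t\ge t_0$. In the same way $u_x\ge0$ for $x\le-R_0$.

\emph{Step 3: compactness.} The energy
\[
E(v)=\int_\R\Big(\tfrac12v_x^2-G(v)-\one_AH(v)\Big)dx
\]
is finite along $u$ for $t>0$, and $\frac d{dt}E(u)=-\|u_t\|_2^2$. Fix $\alpha\in(\theta,\theta^*)$. By Step 2 and Lemma \ref{lspread}, $u<\alpha$ for $|x|\ge R_0+l_\alpha$ and $t\ge t_0$. Since $-G(s)\ge cs^2$ on $[0,\alpha]$, we get $E(u)\ge c\|u\|_{H^1}^2-C$. Thus $u$ is bounded in $H^1(\R)$ and $E(u)$ decreases to a limit $E_\infty$. By monotonicity of the tails, $u\le C(|x|-R_0)^{-1/2}$ for $|x|>R_0$.

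Choose $\varepsilon_1\in(0,\theta)$ with $g(s)\le-\mu^2s/4$ and $k'(s)\ge\mu/2$ on $[0,\varepsilon_1]$. Then choose $R>R_0$ with $u\le\varepsilon_1$ for $|x|\ge R$ and $t\ge t_0$. Comparison and interior estimates give $u+|u_x|\le Ce^{-\mu|x|/2}$ for $t\ge t_0+1$, so the orbit is precompact in $H^1(\R)$. By LaSalle's principle, its $\omega$-limit set $\omega$ is a compact connected set of stationary solutions of energy $E_\infty$.

Each $W\in\omega$ is $0$ or a ground state, and $W'=\mp k(W)$ for $\pm x\ge R$. In particular $W$ is determined by $W(R)$. If $\omega$ is not a single point, then
\[
\{W(R):\ W\in\omega\}=[s_1,s_2]\quad\text{with }s_1<s_2 .
\]
We assume this and derive a contradiction.

\emph{Step 4: an energy inequality.} Let $S=\{t\ge t_0:\ u(t,R)\in[s_1,s_2]\}$ and $D(t)=\|u_t(t,\cdot)\|_2$. We claim that
\begin{equation}\label{loj}
E(u(t,\cdot))-E_\infty\le CD(t)^2\qquad\text{for a.e. }t\in S.
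\end{equation}
Put $p_\pm=u_x\pm k(u)$ for $\pm x>R$. From $kk'=-g$ we get $(p_+)_x=u_t+k'(u)p_+$. Multiplying by $p_+$ and integrating,
\[
\tfrac12p_+(R)^2+\tfrac\mu2\|p_+\|_2^2\le D\|p_+\|_2 .
\]
Hence $|p_+(R)|+\|p_+\|_2\le CD$, and likewise $\|p_-\|_2\le CD$.

Take $W\in\omega$ with $W(R)=u(t,R)$, and let $z=u-W$. Then $z(R)=0$, $z_x(R)=p_+(R)$ and $|z_{xx}|\le M|z|+|u_t|$. Gronwall's inequality gives $\|z\|_{C^1([-R,R])}\le CD$.

Completing the square in the tails, we find
\[
E(u)=E_R(u)+\tfrac12\|p_+\|_2^2+\tfrac12\|p_-\|_2^2,\qquad E_\infty=E_R(W),
\]
where
\[
E_R(v)=\int_{-R}^R\Big(\tfrac12v_x^2-G(v)-\one_AH(v)\Big)dx+\int_0^{v(R)}k+\int_0^{v(-R)}k .
\]
The first variation of $E_R$ vanishes at $W$. Since $N$ is Lipschitz in $u$ and $k$ is Lipschitz on $[0,\varepsilon_1]$, it follows that $E_R(u)-E_R(W)\le C\|z\|_{C^1([-R,R])}^2$. This proves \eqref{loj}.

\emph{Step 5: conclusion.} We have $E(u)>E_\infty$ at all times, since otherwise $u$ is eventually stationary. By \eqref{loj},
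\[
\int_SD\,dt\le C\int_{t_0}^\infty\frac{D^2\,dt}{\sqrt{E(u)-E_\infty}}<\infty .
\]
Fix $s_1<s_1'<s_2'<s_2$. There are infinitely many disjoint intervals $[t_n,t_n']\subset S$ with $u(t_n,R)=s_1'$ and $u(t_n',R)=s_2'$. The last estimate gives $\|u(t_n',\cdot)-u(t_n,\cdot)\|_2\to0$. As $u_x$ is bounded, the difference tends to $0$ uniformly. This contradicts $s_1'<s_2'$.
\end{proof}

\section{An arbitrary protection zone: proof of Theorem \ref{t1}}

\subsection{Behavior near a stationary solution}
Let $U$ be $0$ or a ground state. We say that $U$ \emph{attracts from above} if there is $\eta>0$ such that every bounded nonnegative solution with $u\le U+\eta$ at some time satisfies
\[
\limsup_{t\to\infty}\,\sup_\R\,(u-U)\le0 .
\]
Attraction from below is defined symmetrically.

Assume $(\mathrm H_1)$ or $U=0$. Put $c_0(x)=N_u(x,U(x))$ and $\cL=\partial_x^2+c_0$, and let $\nu$ be the top of the spectrum of $\cL$ in $L^2(\R)$. Since $c_0(\pm\infty)=-\mu^2$, the essential spectrum is $(-\infty,-\mu^2]$. If $\nu\ge0$, then $\nu$ is an isolated simple eigenvalue with an exponentially decaying eigenfunction $\varphi>0$, normalized by $\|\varphi\|_2=1$. For $U=0$ we have $\nu=-\lambda_1(A)$.

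The following barriers are of the type introduced in \cite{FM}.

\begin{lem}\label{lbar}
Assume $(\mathrm H_1)$.
\begin{itemize}
\item[(i)] If $\nu<0$, then $U$ attracts from both sides. For $U=0$ this holds without $(\mathrm H_1)$.
\item[(ii)] If $\nu\ge0$, there are $K,\delta,\varepsilon_0>0$ such that $\Psi=K\varphi-1$ has the following property. Let $v$ be a solution with $\|v(t,\cdot)-U\|_\infty\le\varepsilon_0$ for $t\ge t_1$, and let $0<\varepsilon\le\varepsilon_0$. Then, for $t\ge t_1$, $v+\varepsilon e^{-\delta(t-t_1)}\Psi$ is a subsolution and $v-\varepsilon e^{-\delta(t-t_1)}\Psi$ is a supersolution.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose $\delta>0$ with $\nu<-2\delta$. The function $(c_0+2\delta)^+$ is bounded and compactly supported, so $\zeta=(-\cL-2\delta)^{-1}(c_0+2\delta)^+$ is bounded and nonnegative. It satisfies $(\cL+2\delta)(1+\zeta)\le0$. For small $\varepsilon$, the difference quotients of $N$ between $U$ and $U\pm\varepsilon e^{-\delta t}(1+\zeta)$ lie within $\delta$ of $c_0$. When $U=0$ this uses only the existence of $f'(0)$ and $g'(0)$. Hence these two functions are a supersolution and a subsolution, respectively.

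(ii) Let $\delta=\mu^2/4$. Since $c_0+\frac32\delta<0$ outside a compact set, we can choose $K$ with $\frac\delta2K\varphi\ge c_0+\frac32\delta$ on $\R$. Then
\[
\cL\Psi+\delta\Psi=K(\nu+\delta)\varphi-c_0-\delta\ge\tfrac\delta2(K\varphi+1)\ge\tfrac\delta2|\Psi| .
\]
For small $\varepsilon_0$, the relevant difference quotients of $N$ lie within $\delta/2$ of $c_0$. The assertion follows.
\end{proof}

The next lemma replaces the translation argument of \cite{DM}, which is unavailable here. It uses a spectral gap, in the spirit of \cite{P}.

\begin{lem}\label{lkey}
Assume $(\mathrm H_1)$. Let $u_1<u_2$ be solutions with data in $X\cup\{0\}$ that both converge uniformly to $U$. Then $U$ attracts from at least one side. If $u_1\equiv0$, then $U=0$ attracts from above.
\end{lem}

\begin{proof}
By Lemma \ref{lbar}(i) we may assume $\nu\ge0$. The difference $w=u_2-u_1>0$ solves $w_t=\cL w+o(1)w$, where $o(1)\to0$ uniformly in $x$ as $t\to\infty$. Hence
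\begin{equation}\label{grow}
\frac d{dt}\int w\varphi\,dx=(\nu+o(1))\int w\varphi\,dx .
\end{equation}
Since $\int w\varphi\to0$, we must have $\nu=0$, and $\int w\varphi$ does not decay exponentially. So for $z=u_i-U$, with $i=1$ or $i=2$, the sequence $\|z(n)\|_2$ does not decay exponentially.

We also have $z_t=\cL z+o(1)z$. For $0<s\le1$, $e^{s\cL}$ maps $L^2$ to $L^\infty$ with norm $O(s^{-1/4})$. Duhamel's formula therefore gives
\begin{equation}\label{duh}
z(n+1)=e^{\cL}z(n)+r_n,\qquad\|r_n\|_2+\|r_n\|_\infty=o(\|z(n)\|_2).
\end{equation}
Write $a_n=\int z(n)\varphi$ and $b_n=\|z(n)-a_n\varphi\|_2$, and note that $a_n\to0$. By the spectral gap there is $\gamma<1$ with
\[
b_{n+1}\le\gamma b_n+o(|a_n|+b_n).
\]
If $|a_n|\le Cb_n$ for all large $n$, then $b_n$ and $a_n$ decay exponentially, which was excluded. So along a subsequence $a_n$ has a fixed strict sign and $b_n=o(|a_n|)$. Along it, \eqref{duh} gives
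\[
u_i(n+1,\cdot)=U+a_n\varphi+o(|a_n|)\quad\text{uniformly on }\R .
\]

Suppose that $a_n>0$. Fix a large $n$ in the subsequence and put
\[
\bar u=u_i-\frac{a_n}Ke^{-\delta(t-n-1)}\Psi,\qquad t\ge n+1 .
\]
By Lemma \ref{lbar}(ii), $\bar u$ is a supersolution. It converges uniformly to $U$, and $\bar u(n+1,\cdot)\ge U+a_n/(2K)$. Thus $U$ attracts from above. If $a_n<0$, the same formula gives a subsolution, and $U$ attracts from below. If $u_1\equiv0$, then $z=u_2$ and $a_n>0$.
\end{proof}

\begin{lem}\label{lord}
Assume $(\mathrm H_1)$ and let $U_1<U_2$ be ground states. There is $\eta>0$ such that a solution with $u\ge U_2-\eta$ at some time does not vanish, and a solution with $u\le U_1+\eta$ at some time does not spread.
\end{lem}

\begin{proof}
Apply Lemma \ref{lbar} to $U=U_1$. If $\nu<0$, then $U_1$ attracts from below, which gives the first claim. If $\nu\ge0$, note that $\Psi\le-1/2$ outside a compact set, and that $U_2-U_1$ has a positive minimum on that set. Hence $U_1+\varepsilon\Psi\le U_2-\eta$ for suitable small $\varepsilon,\eta>0$. The subsolution $U_1+\varepsilon e^{-\delta t}\Psi$ then prevents vanishing. The second claim follows in the same way with $U=U_2$, since $U_2\le\theta^*<1$.
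\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Part (I) is Theorem \ref{tconv}.

(II) Let $\Sigma_0$ and $\Sigma_1$ be the sets of $\sigma$ for which $u_\sigma$ vanishes and spreads, respectively. By comparison, Lemma \ref{lspread} and continuous dependence, $\Sigma_1=(\sigma^*,\infty)$ for some $\sigma^*\in[0,\infty)$. We claim that
\begin{equation}\label{att}
\Sigma_0\ne\emptyset\quad\Longleftrightarrow\quad0\text{ attracts from above}.
\end{equation}
The implication $\Leftarrow$ follows from $(\Phi_1)$ and \eqref{gauss}. For the converse there are three cases.
\begin{itemize}
\item If $\lambda_1(A)>0$, then $0$ attracts by Lemma \ref{lbar}(i).
\item If $\lambda_1(A)<0$, a vanishing solution $w$ would satisfy \eqref{grow} with $\nu>0$; this uses only $f'(0)$ and $g'(0)$. So $\Sigma_0=\emptyset$.
\item If $\lambda_1(A)=0$, apply Lemma \ref{lkey} with $u_1\equiv0$.
\end{itemize}
By \eqref{att} and continuous dependence, $\Sigma_0$ is open. So $\Sigma_0=(0,\sigma_*)$ with $0\le\sigma_*\le\sigma^*$, and part (I) gives transition for the remaining $\sigma$.

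If there is no ground state, no $\sigma$ remains, and so $\sigma^*=0$. If $U$ is a ground state, then \eqref{gauss} and Lemma \ref{lgs} give $u_\sigma(1,\cdot)\le U$ for small $\sigma$, and so $\sigma^*>0$.

(III) When $\sigma_*>0$, let $U_*$ be the limit of $u_{\sigma_*}$. When $\sigma^*>0$, let $U^*$ be the limit of $u_{\sigma^*}$. Nearby values of $\sigma$ give solutions that come uniformly close to these limits. The definitions of $\sigma_*$ and $\sigma^*$, together with Lemma \ref{lord}, therefore imply:
\begin{equation}\label{ext}
\begin{gathered}
U_*\text{ does not attract from below, and no ground state lies below it;}\\
U^*\text{ does not attract from above, and no ground state lies above it.}
\end{gathered}
\end{equation}
If $0<\sigma_*<\sigma^*$ and $U_*=U^*$, then Lemma \ref{lkey} contradicts \eqref{ext}. This proves the first assertion. It also shows that $0<\sigma_*<\sigma^*$ implies $U_*\le,\not\equiv U^*$. Then $U_*<U^*$ by uniqueness for the ODE.

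Conversely, let $U_1<U_2$ be ground states, and take $\phi_\sigma=\sigma U_2\one_{[-\rho,\rho]}$ with $\rho$ large. For all $\sigma\le1$ close to $1$ we have $U_2-\eta\le\phi_\sigma\le U_2$. By Lemma \ref{lord}, these solutions neither vanish nor spread. Hence $\sigma_*<\sigma^*$. \qed

\section{A connected protection zone: proofs of Theorems \ref{t2} and \ref{t3}}

\subsection{The time map}
For $\beta\in(0,1)$, let $v=v(x;\beta)$ solve
\[
v''+f(v)=0,\qquad v(0)=\beta,\qquad v'(0)=0 .
\]
While $v$ decreases from $\beta$ to $0$, the quantity $\frac12v'^2+G(v)=F(\beta)-H(v)$ increases strictly from $G(\beta)$ to $F(\beta)$. It vanishes at some $x>0$ if and only if $\beta<\theta^*$. It then does so at $x=T(\beta)$, where $v=a$ and $v'=-k(a)$. Taking $q=-v'$ as variable,
\begin{equation}\label{Tq}
T(\beta)=\int_0^{k(a)}\frac{dq}{f(v)},\qquad F(v)=F(\beta)-\tfrac12q^2 .
\end{equation}
Let $U_\beta$ be the even function that equals $v$ on $[0,T(\beta)]$ and solves $U'=-k(U)$ on $[T(\beta),\infty)$. It is a ground state for the zone $[-T(\beta),T(\beta)]$, and it depends continuously on $\beta$ in $L^\infty(\R)$. Since $h\ge0$, for the zone $[-L,L]$ we have:
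\begin{equation}\label{ss}
U_\beta\text{ is a supersolution if }T(\beta)\ge L,\text{ and a subsolution if }T(\beta)\le L.
\end{equation}

\begin{lem}\label{lT}
The function $T$ is continuous, $T(0+)=L_*$ and $T(\theta^*-)=0$. The ground states for $[-L,L]$ are exactly the $U_\beta$ with $\beta\in Z_L$, and they increase strictly with $\beta$. In particular $L^*=\sup T$.
\end{lem}

\begin{proof}
Continuity follows from \eqref{Tq}. As $\beta\to\theta^*$ we have $a\to\theta^*$ and $k(a)\to0$, so $T\to0$. As $\beta\to0$, substitute $q=\sqrt{f'(0)}\,\beta\sin s$ in \eqref{Tq}. Then $v\sim\beta\cos s$, and the upper limit tends to the angle $s_0$ with $\tan s_0=\mu/\sqrt{f'(0)}$. Thus $T\to s_0/\sqrt{f'(0)}=L_*$.

Let $U$ be a ground state. By \eqref{Q}, $Q+H(U)$ is constant on $[-L,L]$, and $Q(\pm L)=0$. Hence $U(-L)=U(L)$. As $U$ solves $U''=-f(U)<0$ on $[-L,L]$, it is even there. It follows that $U=U_\beta$ with $T(\beta)=L$.

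Let $\beta_1<\beta_2$ lie in $Z_L$. Then $a(\beta_1)<a(\beta_2)$, so $U_{\beta_1}<U_{\beta_2}$ for $|x|\ge L$. At a zero of $U_{\beta_2}-U_{\beta_1}$ in $(0,L)$, the derivative of this difference is negative, because $F(\beta_2)>F(\beta_1)$. Since the difference is positive at $L$, there is no such zero.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
(I) Fix $\beta<\beta_0$. For small $\sigma$ we have $u_\sigma(1,\cdot)\le U_\beta$, so $u_\sigma\le U_\beta$ for $t\ge1$ by \eqref{ss}. No ground state has height at most $\beta$. By Theorem \ref{tconv}, $u_\sigma$ vanishes, and so $\sigma_*>0$. The set $Z_L$ is nonempty and compact, and the ground states are totally ordered. So \eqref{ext} identifies the two limits, and Theorem \ref{t1}(III) gives the criterion for $\sigma_*=\sigma^*$.

(II) There are $\beta_n\to0$ with $T(\beta_n)\le L$. By \eqref{ss}, the $U_{\beta_n}$ are positive stationary subsolutions that tend to $0$ uniformly. Hence $0$ does not attract from above, and $\sigma_*=0$ by \eqref{att}. The rest follows from Theorem \ref{t1}(II) and \eqref{ext}.

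(III) Apply Theorem \ref{t1}(II) to the family $\sigma u_0$.

For the last assertion, choose a smooth bistable $g$ with
\[
\theta=\tfrac12,\qquad g'(0)=-1,\qquad k(\tfrac18)=\tfrac1{16},\qquad k(\tfrac14)=\tfrac14 .
\]
This is possible, since the last two conditions only prescribe negative values for the integrals of $g$ over $(0,\frac18)$ and $(\frac18,\frac14)$. Let $f=ru(1-u)$ on $[0,1]$, which exceeds $g$ on $(0,1)$ for large $r$. Fix $a$ and let $r\to\infty$. Since $F(\beta)-F(a)=k(a)^2/2$, we have $\beta\to a$, and \eqref{Tq} gives
\[
rT\to\frac{k(a)}{a(1-a)} .
\]
This limit is $4/7$ for $a=1/8$ and $4/3$ for $a=1/4$. Also $rL_*\to1$. So for large $r$, the value $L=3/(4r)$ satisfies $L<L_*$, and $Z_L$ has at least three points. By (I), $\sigma_*<\sigma^*$ for every family. \qed

\subsection{Logistic and cubic reactions}
Assume \eqref{lc}. Then $k(u)=u\tau(u)$, where
\[
\tau=\sqrt P,\qquad P(u)=\theta-\tfrac23(1+\theta)u+\tfrac12u^2 .
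\]
On $(0,\theta^*)$ we have
\begin{equation}\label{conc}
\tau''=\frac{2PP''-P'^2}{4P^{3/2}}=-\frac{(1-2\theta)(2-\theta)}{18P^{3/2}}<0 .
\end{equation}
We find the sign of $T''$ at a critical point by testing the linearized equation, a method used for cubic-like problems in \cite{KLO}.

\begin{lem}\label{luni}
If $\kappa\ge2\theta^2$, then $T'<0$ on $(0,\theta^*)$. If $\kappa<2\theta^2$, there is $\beta^*\in(0,\theta^*)$ such that $T'>0$ on $(0,\beta^*)$ and $T'<0$ on $(\beta^*,\theta^*)$.
\end{lem}

\begin{proof}
Let $\psi=\partial_\beta v$ and $\chi=\partial_\beta^2v$. They solve
\[
\psi''+f'(v)\psi=0,\qquad\chi''+f'(v)\chi=2r\psi^2,
\]
with $\psi(0)=1$ and $\psi'(0)=\chi(0)=\chi'(0)=0$. We have
\begin{equation}\label{wr}
(v\psi'-v'\psi)'=rv^2\psi .
\end{equation}
Hence $\psi/v$ is increasing and $\psi>0$ on $[0,T]$.

The function $m(x,\beta)=v'+k(v)$ vanishes at $x=T(\beta)$, and $m_x=-h(a)$ there. Differentiating in $\beta$,
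\begin{equation}\label{T1}
h(a)T'=\psi'(T)+k'(a)\psi(T).
\end{equation}
Combined with \eqref{wr}, this gives
\begin{equation}\label{T2}
a\,h(a)T'=r\int_0^Tv^2\psi\,dx+a^2\tau'(a)\psi(T).
\end{equation}

Suppose that $T'(\beta)=0$. A second differentiation gives
\[
h(a)T''=\chi'(T)+k'(a)\chi(T)+k''(a)\psi(T)^2 .
\]
Now $(\chi'\psi-\chi\psi')'=2r\psi^3$, and $\psi'(T)=-k'(a)\psi(T)$ by \eqref{T1}. Therefore
\[
h(a)\psi(T)T''=2r\int_0^T\psi^3dx+k''(a)\psi(T)^3 .
\]
Since $\psi/v\le\psi(T)/a$, \eqref{T2} shows that
\[
2r\int_0^T\psi^3dx\le\frac{2r\psi(T)^2}{a^2}\int_0^Tv^2\psi\,dx=-2\tau'(a)\psi(T)^3 .
\]
As $k''=2\tau'+a\tau''$, we obtain $h(a)T''\le a\tau''(a)\psi(T)^2<0$ by \eqref{conc}. So every critical point of $T$ is a nondegenerate maximum, and there is at most one.

As $\beta\to0$, both $v/\beta$ and $\psi$ tend to $\cos(\sqrt r\,x)$. We also have $\tau'(0)=-(1+\theta)/(3\sqrt\theta)$ and $\tan(\sqrt rL_*)=\sqrt{\theta/r}$. The right side of \eqref{T2}, divided by $\beta^2$, therefore tends to
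\[
\cos^3(\sqrt rL_*)\Big[\sqrt\theta\Big(1+\frac{2\theta}{3r}\Big)-\frac{1+\theta}{3\sqrt\theta}\Big]
=\frac{\cos^3(\sqrt rL_*)}{3r\sqrt\theta}\,(2\theta^2-\kappa).
\]
Since $T(\theta^*-)=0$, this proves the lemma when $\kappa\ne2\theta^2$. If $\kappa=2\theta^2$, approximate $r$ by larger values to see that $T$ is nonincreasing. It then has no strict local maximum, and hence no critical point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Lemmas \ref{lT} and \ref{luni} determine $Z_L$ and the sign of $T-L$ near $0$. All claims then follow from Theorem \ref{t2}, except for the limit of $u_\sigma$ with $\sigma<\sigma^*$ in (III)(ii).

In that case $Z_L=\{\beta_1,\beta_2\}$ with $\beta_1<\beta_2$, and $T>L$ on $(\beta_1,\beta_2)$. By \eqref{ext}, $U_{\beta_2}$ does not attract from above. It does not attract from below either, because it is the uniform limit of the supersolutions $U_\beta$, of height $\beta<\beta_2$, as $\beta\uparrow\beta_2$. By Lemma \ref{lkey}, $u_{\sigma^*}$ is the only solution of the family that converges to $U_{\beta_2}$.
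\end{proof}

\section{Comparison of protection zones: proof of Theorem \ref{t4}}

\subsection{Survival: proof of (I)}
The number $\lambda_1(A)$ is the infimum of
\[
\int_\R(\varphi'^2+\mu^2\varphi^2)\,dx-(f'(0)+\mu^2)\int_A\varphi^2\,dx
\]
over $\varphi\in H^1(\R)$ with $\|\varphi\|_2=1$. Symmetric decreasing rearrangement does not increase $\|\varphi'\|_2$. By the Hardy--Littlewood inequality, it does not decrease the last integral if $A$ is replaced by the centered interval of the same length. Hence $\lambda_1(A)\ge\lambda_1([-|A|/2,|A|/2])$, which is positive for $|A|<2L_*$. Theorem \ref{t1}(II) gives $\sigma_*>0$. The same theorem shows that $[-L,L]$ forces spreading for $L>L^*$. \qed

\subsection{Two intervals: proofs of (II) and (IV)}

\begin{proof}[Proof of (II)]
The hypothesis implies that $L^*>L_*$, and that $Z_{L^*}$ is a nonempty compact subset of $(\theta,\theta^*)$. Put $c=\frac12\min_{Z_{L^*}}g/f>0$. Testing with the principal eigenfunction for $[-L^*,L^*]$ shows that $\lambda_1(A(d,L^*-cd))<0$ for small $d$.

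Suppose that these zones fail to force spreading along a sequence $d\to0$. A non-spreading solution is positive at $t=1$, so it lies above some even element of $X$. The solution with this even datum neither spreads nor vanishes. By Theorem \ref{tconv} there is an even ground state $U$.

Let $b=U(0)\in(0,\theta^*]$ and $x_d=d+L^*-cd$. The error terms below are uniform in $b$. On $[0,d]$ we have $U''=-g(U)$, so
\[
U(d)=b(1+O(d^2)),\qquad U'(d)=-g(b)d+O(bd^3).
\]
Let $V$ be the solution of $V''+f(V)=0$ that agrees with $U$ on $[d,x_d]$. For $|x|=O(d)$,
\[
V'(x)=-g(b)d-f(b)(x-d)+O(bd^3).
\]
Since $f(b)/b$ is bounded below by a positive constant, $V$ has a maximum $\beta=b(1+O(d^2))$ at a point
\[
y=d-\frac{g(b)}{f(b)}\,d+O(d^3).
\]
Now $V$ is positive and decreasing on $[y,x_d]$, and $\frac12V'^2+G(V)=0$ at $x_d$. Hence $\beta<\theta^*$ and
\[
T(\beta)=x_d-y=L^*+\Big(\frac{g(b)}{f(b)}-c\Big)d+O(d^3).
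\]
In particular $T(\beta)\to L^*$, so $\beta$ and $b$ approach $Z_{L^*}$. But then $g(b)/f(b)\ge2c-o(1)$, and $T(\beta)>L^*$ for small $d$. This contradicts $L^*=\sup T$.
\end{proof}

\begin{proof}[Proof of (IV)]
Let $M_g$ be a Lipschitz constant of $g$. Put $\theta_1=(\theta+\theta^*)/2$ and $\gamma=\min_{[\theta_1,\theta^*]}g>0$. Choose a small $d>0$, and then $m_0<m<\theta^*$, so that
\[
m_0-2M_gd^2>\theta_1,\qquad m_0+\tfrac12\gamma d^2>\theta^* .
\]
Fix $r>2M_g$, so that $ru(1-u)>g(u)$ on $(0,1)$. For $K\ge0$ let
\[
f_K(u)=ru(1-u)+Ku\big((m-u)^+\big)^2\qquad\text{on }[0,1].
\]
Take $\beta$ so close to $\theta^*$ that $a(\beta)>m$ for $f_0$, and let $L_0$ be the corresponding value of $T$. The ground state $U_\beta$ exceeds $m$ on $[-L_0,L_0]$, so it is a ground state for every $f_K$. Thus $L^*\ge L_0$ for all $K$.

Put $L=\min\{d,\varepsilon L_0\}$, and take $f=f_K$ with $K(m-m_0)^2>\pi^2/L^2$. Then $f'(0)>\pi^2/L^2$, so $\lambda_1(A(d,L))<0$. By Theorem \ref{t1}(II), it suffices to show that $A(d,L)$ has no ground state.

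Suppose that $U$ is one. If $U\le m_0$ on a component of the zone, then $-U''\ge K(m-m_0)^2U$ on an interval of length $L$. This is impossible for a positive function, by Sturm's theorem. Hence $U>m_0$ at two points $x_-<x_+$ with $2d\le x_+-x_-\le4d$. Since $U''\le M_g$, we get $U\ge m_0-2M_gd^2>\theta_1$ on $[x_-,x_+]$. By Lemma \ref{lgs}, $-U''\ge g(U)\ge\gamma$ on this interval. At its midpoint $U\ge m_0+\gamma d^2/2>\theta^*$, which contradicts Lemma \ref{lgs}.
\end{proof}

\subsection{The exact criterion: proof of (III)}
Assume \eqref{lc}, so that $h(u)=u(1-u)(r+\theta-u)$ and $r>1/2$. In the region
\[
\Omega=\{(u,q):\ 0<u<\theta^*,\ 0\le q<k(u)\},
\]
let $\Theta(u,q)$ be the time that the flow $\dot u=-q$, $\dot q=f(u)$ takes to reach the curve $q=k(u)$. The flow crosses this curve transversally. Hence $\Theta$ is smooth and tends to $0$ at each point of the curve with $0<u<\theta^*$. Moreover
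\begin{equation}\label{Th}
\Theta(\beta,0)=T(\beta),\qquad-q\Theta_u+f(u)\Theta_q=-1 .
\end{equation}
The next lemma says that a gap in the zone cannot shorten this remaining time.

\begin{lem}\label{lgap}
Suppose that $T'(\theta)\le0$. Then $-q\Theta_u+g(u)\Theta_q\ge0$ at all points of $\Omega$ with $q>0$ and $\frac12q^2+F(u)\le F(\theta)$.
\end{lem}

\begin{proof}
For $q>0$ use the coordinates
\[
\xi=\tfrac12q^2+F(u),\qquad Q=\tfrac12q^2+G(u),
\]
so that $H(u)=\xi-Q$. At the points under consideration, $u<\theta$ and $G(\theta)<Q<0$. Along the flow of $f$ we have $\dot\xi=0$ and $\dot Q=hq$. Along the flow $\dot u=-q$, $\dot q=g(u)$ we have $\dot Q=0$ and $\dot\xi=-hq$. Consequently, with $J=-\partial_\xi\Theta$,
\begin{equation}\label{J}
\Theta=\int_Q^0\frac{d\eta}{h(u)q},\qquad-q\Theta_u+g\Theta_q=hqJ .
\end{equation}
In the integral, $u=H^{-1}(\xi-\eta)$ and $q^2=2(\eta-G(u))$. We must prove that $J\ge0$.

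\emph{Step 1: reduction to $\xi=F(\theta)$.} Fix $\eta\in[Q,0]$ and increase $\xi$ up to $F(\theta)$. Then $u$ increases and stays below $\theta$, because $\xi-\eta<H(\theta)$. So $q$ increases too, and stays positive. The two derivatives
\[
\partial_\xi h=\frac{h'}h=\frac1u-\frac1{1-u}-\frac1{r+\theta-u},\qquad
\partial_\xi(q^2)=-\frac{2g}h=\frac{2(\theta-u)}{r+\theta-u}
\]
are decreasing in $u$. Thus $h$ and $q^2$ are positive concave functions of $\xi$, and $1/(hq)$ is log-convex in $\xi$. By \eqref{J}, $\Theta$ is convex in $\xi$. Hence $J(\xi,Q)\ge J(F(\theta),Q)$.

\emph{Step 2: the orbit $\xi=F(\theta)$.} This orbit is $(v,-v')$ with $v=v(x;\theta)$ and $0<x<T(\theta)$. Differentiating the integral in \eqref{J} and using $d\eta=hq\,dx$, we find that the value of $J$ at position $x$ is
\[
J(x)=\int_x^{T(\theta)}\frac{\Lambda(v)}{h(v)}\,dy,\qquad
\Lambda(u)=\frac{h'(u)}{h(u)}-\frac{g(u)}{2(F(\theta)-F(u))} .
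\]
As $x\to0$ we have $g(v)=O(x^2)$ and $q\sim f(\theta)x$, so $g/q\to0$. Dividing the second identity in \eqref{J} by $q$ and using \eqref{Th}, we obtain
\begin{equation}\label{J0}
h(\theta)J(0+)=-T'(\theta).
\end{equation}

Let $\bar m(u)$ be the mean of $s(1-s)$ over $[u,\theta]$. Since $\theta<1/2$, $\bar m$ is increasing and $\bar m(u)\ge u(1-u)$. We have
\begin{equation}\label{Lam}
\Lambda(u)=\frac{h'(u)}{h(u)}+\frac{u(1-u)}{2r\bar m(u)},\qquad
\Lambda'(u)\le-\frac1{u^2}+\frac{1-2u}{2ru(1-u)}<0 ,
\end{equation}
where the last inequality uses $2r>1$. Thus $\Lambda(v(x))$ increases with $x$. If $\Lambda(v(x))\ge0$, then clearly $J(x)\ge0$. Otherwise $\Lambda(v)<0$ on $(0,x)$, and $J(x)\ge J(0+)\ge0$ by \eqref{J0}.
\end{proof}

\begin{proof}[Proof of (III)]
If $T'(\theta)>0$, then $\sup_{(0,\theta]}T<L^*$ by Lemma \ref{luni}, and $\ell^*<L^*$ by (II).

Now let $T'(\theta)\le0$, so that $L^*=\sup_{(0,\theta)}T$ by Lemma \ref{luni}. Let $A$ be any zone with $|A|<2L^*$. We construct a positive stationary supersolution below $\theta$. Choose $\beta<\theta$ with $|A|<2T(\beta)$, and translate $A$ so that half of its measure lies on each side of $0$.

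For $x\ge0$ consider the Skorokhod-type system
\[
W(x)=\beta-\int_0^xq(s)\,ds,\qquad q(x)=\max_{0\le y\le x}\int_y^xN(s,W(s))\,ds .
\]
Since $N$ is globally Lipschitz in $u$, Picard iteration gives a unique global solution. The function $q$ is locally Lipschitz, $q\ge0$ and $q(0)=0$. Moreover $q'\ge N(x,W)$ a.e., with equality a.e. on $\{q>0\}$. In particular $W\le\beta$ and $W''+N(x,W)\le0$.

Let $[0,x_1)$ be the maximal interval on which $(W,q)\in\Omega$. Almost everywhere on $\{q=0\}$ we have $W'=q'=0$, hence $N\le0$, hence $x\notin A$. So at almost every $x<x_1$ one of the following holds:
\begin{itemize}
\item $x\in A$, and $(W,q)$ follows the flow of $f$;
\item $x\notin A$, $q>0$, and $(W,q)$ follows the flow of $g$;
\item $x\notin A$, and $W'=q'=0$.
\end{itemize}
In each case $\frac12q^2+F(W)$ is nonincreasing, so it stays below $F(\theta)$. By \eqref{Th} and Lemma \ref{lgap}, $\frac d{dx}\Theta(W,q)\ge-\one_A$ a.e. Therefore
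\[
\Theta(W,q)\ge T(\beta)-|A|/2>0\qquad\text{on }[0,x_1).
\]
Also $W'>-k(W)\ge-\sqrt M\,W$, so $W\ge\beta e^{-\sqrt Mx}$ there. If $x_1$ were finite, $(W,q)$ would reach the curve $q=k(u)$ at a point with $0<u\le\beta$, and $\Theta$ would tend to $0$. Hence $x_1=\infty$.

Repeating the construction for $x\le0$, we obtain a $C^1$ stationary supersolution on $\R$ with $0<W\le\beta$. Solutions with $u_0\le W$ do not spread. So $A$ does not force spreading, and $\ell^*=L^*$.

It remains to check the two explicit ranges. By \eqref{Lam},
\[
\Lambda(\theta-)=\frac{1-2\theta}{\theta(1-\theta)}-\frac1{2r},
\]
which is positive when $\kappa\ge1/8$. In that case $\Lambda>0$ on $(0,\theta)$. The identity \eqref{J0}, which does not depend on the sign of $T'(\theta)$, then gives $T'(\theta)<0$.

Finally let $\kappa\le1/40$, and take $\beta=\theta$ in the notation of Lemma \ref{luni}. Integrating the identity $\big(f(v)\psi'-(f(v))'\psi\big)'=2rv'^2\psi$ and using \eqref{T1}, we get
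\[
f(a)h(a)T'(\theta)=2r\int_0^Tv'^2\psi\,dx-(f'k-fk')(a)\,\psi(T).
\]
Here $\psi$ is decreasing, because $f'(v)>0$. Since $f\le r/4$,
\[
\int_0^Tv'^2dx=\int_0^{k(a)}\frac{q^2\,dq}{f(v)}\ge\frac{4k(a)^3}{3r}.
\]
A direct computation gives $(f'k-fk')(a)=\kappa a^2(2-a)/(6\sqrt{P(a)})$. Hence $T'(\theta)>0$ provided that
\[
16\,aP(a)^2>\kappa(2-a).
\]
From $r>1/2$ we get $\theta>9/20$. As $P$ decreases on $[0,\theta]$, it follows that $P(a)\ge\theta(2-\theta)/6>1/9$. Moreover $a>1/4$, since otherwise
\[
\tfrac3{160}\le F(\theta)-F(a)=-G(a)\le-G(\theta)=\tfrac1{12}\theta^3(2-\theta)\le\tfrac1{64}.
\]
Thus $16aP(a)^2/(2-a)>16/567>1/40\ge\kappa$, as required.
\end{proof}

\section{Conclusion}

Whatever the shape of the protection zone and of the initial distribution, the population dies out, spreads, or settles at one localized steady state. For $C^1$ reactions and a zone too small to rule out extinction, a range of initial sizes can lead to the third outcome only when two ground states are ordered. For a connected zone this is decided by the number of roots of $T(\beta)=L$.

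The best design depends on the aim. To guarantee survival, only the growth of small populations matters, and one interval is best. To guarantee spreading, the zone must also remove every localized steady state. The last such state to disappear as an interval grows may exceed the Allee threshold $\theta$ at its center. The population there then grows without protection, and it pays to move some protection from the center to the edges. For logistic and cubic reactions, Theorem \ref{t4}(III) shows that this is the only way in which the connected zone can fail to be optimal.

We have not determined $\ell^*$, or the shape of a best zone, when $\ell^*<L^*$. We also do not know whether $(\mathrm H_1)$ can be dropped from the results on sharpness and on the case $\lambda_1(A)=0$.

\end{document}
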